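\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\uS}{\underline{\CS}}
\newcommand{\fs}{\mathfrak{s}}
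\newcommand{\sus}{\Sigma}
\newcommand{\Ksp}{K_{0}^{\mathrm{sp}}}
\newcommand{\Krel}[1]{K_{0}(\CS,\BE_{#1},\fs_{#1})}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\rmod}{\mathsf{mod}}
\DeclareMathOperator{\indx}{index}
\DeclareMathOperator{\coindx}{coindex}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Grothendieck groups induced by arbitrary subcategories]
{Grothendieck groups of $\lowercase{d}$-exangulated categories induced by arbitrary subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cluster tilting subcategory, exchange matrix, Grothendieck group, higher angulated category, index, $n$-exangulated category}

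\begin{abstract}
Every subcategory $\CX$ of a $(d+2)$-angulated category $\CS$ induces a $d$-exangulated structure, whose Grothendieck group $\Krel{\CX}$ receives the index with respect to $\CX$. J\o rgensen and Shah computed this group when $\CX$ lies in a cluster tilting subcategory $\CT$, under several further hypotheses. We compute it from $\CT$ for every $\CX$, rigid or not, and we need none of those hypotheses. The answer is a pushout, which in the finite case is the cokernel of an extended exchange matrix.

This leads to a formula in which $\CT$ no longer appears. Suppose $\CS$ is Hom-finite and Krull-Schmidt over an algebraically closed field and has a cluster tilting object. If $\CX$ has indecomposable objects $X_{1},\ldots,X_{m}$, then
$\Krel{\CX}\cong\BZ^{m}\oplus K_{0}(\CS)/\lan[X_{1}],\ldots,[X_{m}]\ran$.
Without a cluster tilting object, we give a necessary and sufficient condition for this formula to hold, provided $K_{0}(\CS)$ is finitely generated.
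\end{abstract}

\maketitle

\section{Introduction}

Cluster categories \cite{BMRRT} model the cluster algebras of Fomin and Zelevinsky \cite{FZ}, and the passage from one to the other is made by the Caldero-Chapoton map \cite{CC}. The exponents in this map are governed by the index of Palu \cite{Pal1}, which takes values in the split Grothendieck group $\Ksp(\CT)$ of a cluster tilting subcategory $\CT$. Holm and J\o rgensen \cite{HJ2} modified the map so that it depends on a rigid subcategory $\CX\subseteq\CT$, and for this they replaced $\Ksp(\CT)$ by a quotient. Building on \cite[Prop.\ 4.11]{PPPP}, J\o rgensen and Shah \cite{JS1} showed that this quotient is itself a Grothendieck group.

We recall their result. Let $\CS$ be a $(d+2)$-angulated category; the case $d=1$ is that of a triangulated category. A subcategory $\CX\subseteq\CS$ induces a $d$-exangulated structure $(\BE_{\CX},\fs_{\CX})$ on $\CS$. Its Grothendieck group $\Krel{\CX}$ is the quotient of $\Ksp(\CS)$ by the sums $\sum_{i}(-1)^{i}[A_{i}]$ of those $(d+2)$-angles
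\begin{equation}\label{eqn:angle}
A_{d+1}\xrightarrow{\partial_{d+1}}A_{d}\longrightarrow\cdots\longrightarrow A_{1}\xrightarrow{\;\partial_{1}\;}A_{0}\xrightarrow{\;\gamma\;}\sus^{d}A_{d+1}
\end{equation}
that satisfy $\CS(\CX,\gamma)=0$. Let $\CT\subseteq\CS$ be cluster tilting in the sense of Oppermann and Thomas \cite{OT}. Then \cite[Thm.\ 4.18]{JS1} provides an isomorphism
\begin{equation}\label{eqn:JS}
\Ksp(\CT)/N_{\CX}\cong\Krel{\CX},
\end{equation}
where $N_{\CX}$ has one generator, read off from exchange $(d+2)$-angles, for each object of $\ind\CT\setminus\ind\CX$. The hypotheses are as follows.
\begin{enumerate}[(H1)]
\item $\CX$ is functorially finite and is contained in $\CT$. In particular, it is rigid.
\item $\CS$ is a $d$-cluster tilting subcategory of a Hom-finite, Krull-Schmidt triangulated category in which $\CT$ is $2d$-cluster tilting, and $\CS$ is $2d$-Calabi-Yau.
\item Each object of $\ind\CT\setminus\ind\CX$ has a mutation, and the corresponding exchange $(d+2)$-angle gives rise to a simple $\CT$-module.
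\item The $\CT$-module $\CS(-,S)|_{\CT}$ has finite length for each $S\in\CS$.
\end{enumerate}

The case $\CX=0$ goes back to Palu \cite{Pal2} and Fedele \cite{Fed}. The two extreme cases $\CX=0$ and $\CX=\CT$ have since been treated for $n$-cluster tilting subcategories of triangulated and extriangulated categories in \cite{JS2}, \cite{OS} and \cite{Wan}. For rigid $\CX$ in a triangulated category, Ogawa and Shah placed $\Krel{\CX}$ in a right exact sequence ending in $K_{0}(\CS)$; see \cite[Prop.\ E]{OS}. Meanwhile, the group has become important outside the range of (H1). Fedele, J\o rgensen and Shah \cite{FJS1} use it as the target of an index for non-rigid $\CX$, and they compute it for fan triangulations in completed discrete cluster categories. Holm and J\o rgensen \cite{HJ3} need it for general $d$-rigid $\CX$ in order to obtain all higher tropical friezes. As far as we know, it has not been computed for general $\CX$, even in a cluster category.

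Our first result does this, and it uses none of (H1)--(H4). It is a special case of Theorem~\ref{thm:pushout}, which also allows subcategories $\CX$ that are not contravariantly finite and subcategories $\CT$ that are not rigid.

\begin{thmx}\label{thmx:A}
Let $\CS$ be a skeletally small $(d+2)$-angulated category with an Oppermann-Thomas cluster tilting subcategory $\CT$. For every contravariantly finite, additive subcategory $\CX\subseteq\CS$, there is a pushout square of abelian groups
\[
\begin{tikzcd}
K_{0}(\rmod\CT)\arrow{r}{\theta_{\CT}}\arrow{d}[swap]{\kappa_{\CX}}&\Ksp(\CT)\arrow{d}\\
K_{0}(\rmod\CX)\arrow{r}&\Krel{\CX}.
\end{tikzcd}
\]
\end{thmx}

Here $\theta_{\CT}$ is the error term in the additivity of the index. If $\CX\subseteq\CT$, then $\kappa_{\CX}$ is given by restriction and is surjective, so the pushout is a quotient of $\Ksp(\CT)$. Under (H1)--(H4) this is \eqref{eqn:JS}; see Remark~\ref{rem:JS}.

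For the rest of the introduction, let $\CS$ be Hom-finite and Krull-Schmidt over an algebraically closed field. For an object $X$, write $|X|$ for the number of its indecomposable summands up to isomorphism, and $\lan X\ran$ for the subgroup of $K_{0}(\CS)$ generated by their classes. We abbreviate $\add X$ to $X$ in subscripts. Under (H4), the map $\theta_{\CT}$ is given by an integer matrix $B$, which plays the role of the exchange matrix even if no mutations exist. Theorem~\ref{thm:matrix} then makes the pushout explicit.

\begin{thmx}\label{thmx:B}
Let $\CT$ be an Oppermann-Thomas cluster tilting subcategory satisfying \textup{(H4)}. For every object $X\in\CS$, we have
\[
\Krel{X}\cong\Cok\begin{pmatrix}B\\ \Gamma_{X}\end{pmatrix},
\]
where the rows of $\Gamma_{X}$ are the coindices of the indecomposable summands of $X$. If $\CS$ is $2d$-Calabi-Yau, then $B$ is skew-symmetric.
\end{thmx}

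So each summand of $X$ contributes one coefficient row. Extended exchange matrices with $g$-vectors as coefficient rows also occur in Reading's work on universal coefficients \cite{Rea}. Our last main result, Theorem~\ref{thm:formula}, removes $\CT$ from the answer and identifies exactly what is needed in its place.

\begin{thmx}\label{thmx:C}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some object $Y$, the group $\Krel{Y}$ can be generated by $|Y|$ elements.
\item The group $K_{0}(\CS)$ is finitely generated, and for every object $X$ we have
\[
\Krel{X}\cong\BZ^{|X|}\oplus K_{0}(\CS)/\lan X\ran.
\]
\end{enumerate}
These conditions hold if $\CS$ has an Oppermann-Thomas cluster tilting object.
\end{thmx}

They also hold in a triangulated category with an $n$-cluster tilting object for any $n$, and in the stable module category of any self-injective algebra; see Corollary~\ref{cor:formula}. Neither a Calabi-Yau property nor a Serre functor is assumed. The proof rests instead on a reciprocity law for pairs of $(d+2)$-angles, Lemma~\ref{lem:reciprocity}. Examples~\ref{ex:derived}--\ref{ex:Kronecker} show that the formula can fail if $\CT$ has infinitely many indecomposable objects, if the field is not algebraically closed, or if $\add X$ is replaced by an arbitrary subcategory.

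The article has four more sections. In Section~\ref{sec:defects} we describe $\Krel{\CX}$ in terms of finitely presented functors. In Section~\ref{sec:index} we use the index to decompose $\Ksp(\CS)$. Theorem~\ref{thmx:A} is proved in Section~\ref{sec:pushout}. Theorems~\ref{thmx:B} and \ref{thmx:C} are proved in Section~\ref{sec:formula}, which ends with the examples.

\subsection{Conventions and notation}

\begin{enumerate}[label=(\roman*)]
\item Additive subcategories are full and closed under isomorphisms, finite direct sums and direct summands. If $\CX$ is Krull-Schmidt, then $\ind\CX$ is a set of representatives of its indecomposable objects.

\item An $\CX$-module is an additive functor from $\CX^{\mathrm{op}}$ to abelian groups, and $\rmod\CX$ is the category of finitely presented $\CX$-modules. If $\CX$ has weak kernels, then $\rmod\CX$ is abelian, with kernels and cokernels computed objectwise.

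\item Complexes are numbered homologically unless they carry upper indices. For a bounded complex $A_{\bullet}$ we put $\chi(A_{\bullet})=\sum_{i}(-1)^{i}[A_{i}]$ in the split Grothendieck group. In a contractible bounded complex, the sum of the even terms is isomorphic to the sum of the odd terms. Hence $\chi$ is invariant under homotopy equivalence.

\item The transpose of a matrix $B$ is $B^{\tr}$.
\end{enumerate}

\section{\texorpdfstring{$(d+2)$}{(d+2)}-angles and their defects}
\label{sec:defects}

\begin{setup}
From now on, $d\geq1$ is an integer and $\CS$ is a skeletally small $(d+2)$-angulated category in the sense of \cite[Def.\ 2.1]{GKO}. Its $d$-suspension is denoted $\sus^{d}$, although no ambient triangulated category is assumed.
\end{setup}

\subsection{The structure induced by a subcategory}

We use the following facts from \cite[Def.\ 2.1, Prop.\ 2.5]{GKO} freely. The class of $(d+2)$-angles is closed under direct sums and rotation, and each morphism can be completed to a $(d+2)$-angle. A commutative square between two consecutive terms of two $(d+2)$-angles extends to a morphism of $(d+2)$-angles. Both Hom functors send a $(d+2)$-angle, continued periodically by means of $\sus^{d}$, to a long exact sequence.

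By \cite[Subsec.\ 4.2]{HLN}, there is a $d$-exangulated category $(\CS,\BE,\fs)$ with $\BE(C,A)=\CS(C,\sus^{d}A)$. A \emph{conflation realising $\gamma$} is a complex in degrees $d+1,\ldots,0$ that is homotopy equivalent, by maps fixing the end terms, to the complex $A_{\bullet}$ in a $(d+2)$-angle \eqref{eqn:angle}. The next lemma records what we need from the axioms (EA2) and (EA2)$^{\mathrm{op}}$ of a $d$-exangulated category; see \cite[Sec.\ 2]{HLN} or \cite[Def.\ 2.6]{JS1}.

\begin{lem}\label{lem:EA2}
Let $A_{\bullet}$ be a conflation realising $\gamma$, with last differential $\partial_{1}\colon A_{1}\to A_{0}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c\colon A'_{0}\to A_{0}$ is a morphism and $A'_{\bullet}$ realises $\gamma c$, then there is a conflation
\[
A'_{d}\longrightarrow A'_{d-1}\oplus A_{d}\longrightarrow\cdots\longrightarrow A'_{0}\oplus A_{1}\xrightarrow{(c\;\;\partial_{1})}A_{0}.
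\]
\item If $P_{\bullet}$ realises $\omega\colon A_{0}\to\sus^{d}P_{d+1}$ and $\gamma$ factors through $\omega$, then $\omega\partial_{1}$ is realised by a conflation
\[
P_{d+1}\longrightarrow P_{d}\oplus A_{d+1}\longrightarrow\cdots\longrightarrow P_{1}\oplus A_{2}\longrightarrow A_{1}.
\]
\end{enumerate}
\end{lem}

Let $\CX\subseteq\CS$ be an additive subcategory. The morphisms $\gamma$ with $\CS(\CX,\gamma)=0$ form a subfunctor $\BE_{\CX}\subseteq\BE$, and restricting $\fs$ gives a $d$-exangulated category $(\CS,\BE_{\CX},\fs_{\CX})$ by \cite[Props.\ 3.16, 3.19]{HLN}. As in \cite[Def.\ 2.18]{JS1}, we have
\[
\Krel{\CX}=\Ksp(\CS)/\CI_{\CX},
\]
where $\CI_{\CX}$ is generated by the elements $\chi(A_{\bullet})$ for conflations $A_{\bullet}$ realising a morphism in $\BE_{\CX}$. The quotient map is denoted $Q_{\CX}$. For $\CX=0$ we obtain the Grothendieck group $K_{0}(\CS)=\Ksp(\CS)/\CI_{0}$ of \cite{BT}.

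\subsection{Defects}

\begin{defn}
The \emph{defect} of a conflation $A_{\bullet}$ realising $\gamma$ is the $\CS$-module
\[
\Cok\CS(-,\partial_{1})\cong\Img\CS(-,\gamma).
\]
\end{defn}

Since $\CS$ has weak kernels, $\rmod\CS$ is abelian. Each of its objects is the defect of a $(d+2)$-angle, because any morphism can serve as $\partial_{1}$.

\begin{lem}\label{lem:comparison}
Let $f\colon A_{\bullet}\to A'_{\bullet}$ be a morphism of $(d+2)$-angles that induces an isomorphism of defects. Then $f$ is a homotopy equivalence of the underlying complexes.
\end{lem}

\begin{proof}
Let $M$ be the defect of $A_{\bullet}$. The complex $\CS(-,A_{\bullet})$ has homology $M$ in degree $0$ and $\Img\CS(-,\sus^{-d}\gamma)\cong M\circ\sus^{d}$ in degree $d+1$, and it has no other homology. These identifications are natural for morphisms of $(d+2)$-angles. Thus $\CS(-,f)$ is a quasi-isomorphism of bounded complexes of projectives, and so a homotopy equivalence. Now apply the Yoneda Lemma.
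\end{proof}

For idempotent complete triangulated categories, the next proposition is \cite[Thm.\ G]{FJS1}, which builds on \cite{CGMZ}. For certain $2d$-Calabi-Yau categories of finite type it is \cite[Prop.\ 4.4]{HJ3}. We include a short proof in the generality we require.

\begin{prop}\label{prop:theta}
There is a homomorphism $\theta\colon K_{0}(\rmod\CS)\to\Ksp(\CS)$ such that $\theta([M])=\chi(A_{\bullet})$ for every conflation $A_{\bullet}$ with defect $M$.
\end{prop}

\begin{proof}
An isomorphism between the defects of two $(d+2)$-angles lifts to a commutative square in degrees $1$ and $0$, and hence to a morphism of $(d+2)$-angles. By Lemma~\ref{lem:comparison}, the element $\chi(A_{\bullet})$ depends only on the defect. This remains true for conflations, by homotopy invariance of $\chi$.

To check additivity, let $A_{\bullet}$ realise $\gamma$, put $M=\Img\CS(-,\gamma)$, and let $M'\subseteq M$ be a subobject in $\rmod\CS$. An epimorphism $\CS(-,A'_{0})\to M'$ lifts to a morphism $c\colon A'_{0}\to A_{0}$. A conflation $A'_{\bullet}$ realising $\gamma c$ then has defect $M'$. The conflation in Lemma~\ref{lem:EA2}(i) has defect $M/M'$. Its alternating sum is $\chi(A_{\bullet})-\chi(A'_{\bullet})$, since $A'_{d+1}=A_{d+1}$.
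\end{proof}

\begin{defn}
For an additive subcategory $\CX\subseteq\CS$, let $\CV_{\CX}$ be the Serre subcategory of $\rmod\CS$ formed by the modules that vanish on $\CX$. Put
\[
D=K_{0}(\rmod\CS)\qquad\text{and}\qquad D_{\CX}=D/\lan\,[M]\mid M\in\CV_{\CX}\,\ran,
\]
and let $r_{\CX}\colon D\to D_{\CX}$ be the quotient map.
\end{defn}

A morphism $\gamma$ lies in $\BE_{\CX}$ precisely when the corresponding defect lies in $\CV_{\CX}$. Therefore
\begin{equation}\label{eqn:IX}
\CI_{\CX}=\theta(\Ker r_{\CX}),
\end{equation}
and $\theta$ induces a homomorphism $\overline{\theta}_{\CX}\colon D_{\CX}\to\Krel{\CX}$. The following description of $D_{\CX}$ is known; compare \cite[Sec.\ 2]{FJS2}.

\begin{lem}\label{lem:DX}
If $\CX$ is contravariantly finite, then restriction is an exact, essentially surjective functor $\rmod\CS\to\rmod\CX$, and it induces an isomorphism $D_{\CX}\cong K_{0}(\rmod\CX)$.
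\end{lem}

\begin{proof}
Using right $\CX$-approximations and weak kernels in $\CS$, one sees that $\CX$ has weak kernels and that each $\CS(-,S)|_{\CX}$ is finitely presented. So restriction is an exact functor of abelian categories with kernel $\CV_{\CX}$. It has a fully faithful left adjoint, which sends $\Cok\CX(-,f)$ to $\Cok\CS(-,f)$. Hence it identifies $\rmod\CX$ with the Serre quotient by $\CV_{\CX}$; see \cite[Sec.\ III.2]{Gab}. The Grothendieck group of this quotient is $D_{\CX}$ by \cite[Thm.\ II.6.4]{Wei}.
\end{proof}

\section{Finite resolutions and the index}
\label{sec:index}

Let $\CT\subseteq\CS$ be an additive subcategory. We write $\uS$ for the quotient of $\CS$ by the ideal of morphisms that factor through $\CT$. The aim of this section is to show that the index is one component of a direct sum decomposition of $\Ksp(\CS)$.

\begin{defn}
A \emph{syzygy angle} for $S\in\CS$ is a $(d+2)$-angle
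\begin{equation}\label{eqn:syzygy}
P_{d+1}\longrightarrow P_{d}\longrightarrow\cdots\longrightarrow P_{1}\longrightarrow S\xrightarrow{\;\omega\;}\sus^{d}P_{d+1}
\end{equation}
with $P_{1},\ldots,P_{d}\in\CT$ and $\CS(\CT,\omega)=0$. An object of $\CT$ is its own \emph{resolution of length $0$}. For $\ell\geq1$, a \emph{resolution of length $\ell$} of $S$ consists of a syzygy angle \eqref{eqn:syzygy} and a resolution of length $\ell-1$ of $P_{d+1}$. We say that $\CT$ \emph{resolves} $\CS$ if each object of $\CS$ has a resolution of some length.
\end{defn}

In \eqref{eqn:syzygy}, the morphism $P_{1}\to S$ is a right $\CT$-approximation. The defect is therefore $\uS(-,S)$, and it lies in $\CV_{\CT}$. In particular, a subcategory that resolves $\CS$ is contravariantly finite.

\begin{example}\label{ex:resolves}
In each of the following cases, $\CT$ resolves $\CS$.
\begin{enumerate}[label=(\roman*)]
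\item $\CT$ is \emph{Oppermann-Thomas cluster tilting} \cite[Def.\ 5.3]{OT}. This means that $\CS(\CT,\sus^{d}\CT)=0$ and that each $S$ occurs in a $(d+2)$-angle \eqref{eqn:syzygy} with $P_{1},\ldots,P_{d+1}\in\CT$. Such a $(d+2)$-angle is a resolution of length $1$. If $\CT=\add T$, then $T$ is called an Oppermann-Thomas cluster tilting object.

\item $d=1$ and $\CT$ is $n$-cluster tilting for some $n\geq2$. Successive right $\CT$-approximations give resolutions of length $n-1$; see \cite[Sec.\ 3]{IY}.

\item $\CS$ is the stable module category of a finite-dimensional self-injective algebra, and $\CT=\add T$ for a generator $T$ whose endomorphism algebra has finite global dimension. Such a module $T$ always exists by \cite{Iya}. Each module then has a finite resolution by right $(\add T)$-approximations, and the short exact sequences in it give syzygy angles.

\item $\CT=\CS$.
\end{enumerate}
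\end{example}

\begin{setup}\label{setup:resolves}
Until the end of Section~\ref{sec:pushout}, $\CT$ is an additive subcategory that resolves $\CS$. We identify $D_{\CT}$ with $K_{0}(\rmod\CT)$ by Lemma~\ref{lem:DX}.
\end{setup}

We assign a \emph{value} $\Phi\in\Ksp(\CT)\oplus\Ker r_{\CT}$ to each resolution, by recursion on its length. The resolution of length $0$ of $T\in\CT$ has value $([T],0)$. A resolution that begins with \eqref{eqn:syzygy} has value
\begin{equation}\label{eqn:Phi}
\Phi(S)=\bigl(e(P_{\bullet}),\,[\uS(-,S)]\bigr)+(-1)^{d}\,\Phi(P_{d+1}),
\qquad e(P_{\bullet})=\sum_{i=1}^{d}(-1)^{i-1}[P_{i}].
\end{equation}
The proof of the next lemma is a version of Schanuel's argument.

\begin{lem}\label{lem:Schanuel}
The value $\Phi(S)$ depends only on the isomorphism class of $S$, and it defines a homomorphism $\Phi\colon\Ksp(\CS)\to\Ksp(\CT)\oplus\Ker r_{\CT}$.
\end{lem}

\begin{proof}
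Appending a trivial $(d+2)$-angle $0\to\cdots\to0\to T\xrightarrow{1}T\to0$ lengthens a resolution without changing its value. A direct sum of two resolutions of equal length is a resolution, and its value is the sum of their values. So it is enough to show that two resolutions of $S$ of the same length $\ell$ have the same value. We use induction on $\ell$, the case $\ell=0$ being clear.

Let the two resolutions begin with $P_{\bullet}$ and $P'_{\bullet}$. Since $P_{1}\to S$ factors through $P'_{1}\to S$, the identity of $S$ extends to a morphism of $(d+2)$-angles $f\colon P_{\bullet}\to P'_{\bullet}$. It induces the identity on the defect $\uS(-,S)$, so it is a homotopy equivalence by Lemma~\ref{lem:comparison}. As $f$ is invertible in degree $0$, the map $\CS(-,f)$ is still a quasi-isomorphism once the terms of degree $0$ are deleted. The cone of the truncated map is therefore contractible. Comparing its even and odd terms gives
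\[
P_{d+1}\oplus U\cong P'_{d+1}\oplus U',
\]
where $U=P'_{d}\oplus P_{d-1}\oplus P'_{d-2}\oplus\cdots$ and $U'=P_{d}\oplus P'_{d-1}\oplus P_{d-2}\oplus\cdots$, both sums stopping in degree $1$. These objects lie in $\CT$, and $(-1)^{d}([U]-[U'])=e(P_{\bullet})-e(P'_{\bullet})$.

Both sides of the isomorphism inherit resolutions of length $\ell-1$. By induction,
\[
\Phi(P_{d+1})+([U],0)=\Phi(P'_{d+1})+([U'],0).
\]
Multiplying by $(-1)^{d}$ shows that the two values of \eqref{eqn:Phi} agree.
\end{proof}

\begin{defn}
We write $\Phi=(\indx_{\CT},\lambda)$, and call $\indx_{\CT}$ the \emph{index with respect to $\CT$}.
\end{defn}

If $\CT$ is Oppermann-Thomas cluster tilting, then $\indx_{\CT}(S)=\sum_{i=1}^{d+1}(-1)^{i-1}[P_{i}]$, as in \cite[Def.\ B]{Jor}, and $\lambda(S)=[\uS(-,S)]$.

\begin{lem}\label{lem:generation}
The group $\Ker r_{\CT}$ is generated by the classes $[\uS(-,S)]$ for $S\in\CS$.
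\end{lem}

\begin{proof}
Let $\ell(S)$ be the least length of a resolution of $S$. Note that $\ell(S\oplus T)\leq\ell(S)$ for $T\in\CT$. Let $M\in\CV_{\CT}$ be the defect of a conflation $A_{\bullet}$ realising $\gamma$. We show by induction on $\sum_{i}\ell(A_{i})$ that $[M]$ is a combination of the stated classes.

If $A_{0}\in\CT$, then $M$ is a quotient of $\CS(-,A_{0})$ with $M(A_{0})=0$, so $M=0$. Otherwise, choose a syzygy angle \eqref{eqn:syzygy} for $S=A_{0}$ with $\ell(P_{d+1})<\ell(A_{0})$. The morphism $\gamma$ annihilates $P_{1}\to A_{0}$, and so it factors through $\omega$. As the kernel of $\CS(-,\gamma)$ is the image of $\CS(-,\partial_{1})$, we obtain an exact sequence
\[
0\longrightarrow\Img\CS(-,\omega\partial_{1})\longrightarrow\Img\CS(-,\omega)\longrightarrow M\longrightarrow0.
\]
The middle term is $\uS(-,A_{0})$. The left-hand term therefore lies in $\CV_{\CT}$, and it is the defect of the conflation in Lemma~\ref{lem:EA2}(ii). The terms of that conflation are $P_{d+1}$ and $A_{1},\ldots,A_{d+1}$, up to adding objects of $\CT$. Their sum of lengths is smaller than that of $A_{\bullet}$, so the induction hypothesis applies.
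\end{proof}

\begin{thm}\label{thm:splitting}
The homomorphism
\[
\Psi\colon\Ksp(\CT)\oplus\Ker r_{\CT}\longrightarrow\Ksp(\CS),\qquad([T],g)\longmapsto[T]+\theta(g),
\]
is an isomorphism with inverse $\Phi=(\indx_{\CT},\lambda)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:theta}, applied to a syzygy angle \eqref{eqn:syzygy}, gives
\begin{equation}\label{eqn:theta-syzygy}
\theta([\uS(-,S)])=[S]-e(P_{\bullet})-(-1)^{d}[P_{d+1}].
\end{equation}
Together with \eqref{eqn:Phi} and induction on the length of a resolution, this shows $\Psi\Phi([S])=[S]$.

For the other composite, we have $\Phi\Psi([T],0)=([T],0)$ for $T\in\CT$. Applying $\Phi$ to \eqref{eqn:theta-syzygy} and using \eqref{eqn:Phi} gives $\Phi\Psi(0,g)=(0,g)$ for $g=[\uS(-,S)]$. By Lemma~\ref{lem:generation}, the same holds for all $g\in\Ker r_{\CT}$.
\end{proof}

In particular, we may regard $\Ksp(\CT)$ as a subgroup of $\Ksp(\CS)$.

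\begin{cor}\label{cor:sigma}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The index induces an isomorphism $\Krel{\CT}\to\Ksp(\CT)$.
\item There are homomorphisms $\theta_{\CT}\colon K_{0}(\rmod\CT)\to\Ksp(\CT)$ and $\sigma\colon K_{0}(\rmod\CT)\to D$ determined by
\[
\theta_{\CT}(r_{\CT}g)=\indx_{\CT}(\theta g)\qquad\text{and}\qquad\sigma(r_{\CT}g)=g-\lambda(\theta g)
\]
for $g\in D$. They satisfy $r_{\CT}\sigma=1$ and $\theta\sigma=\theta_{\CT}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:splitting} and \eqref{eqn:IX}. In (ii), both right-hand sides vanish for $g\in\Ker r_{\CT}$, because $\Phi(\theta g)=(0,g)$. So the maps are well defined. We have $r_{\CT}\sigma=1$ since $\lambda$ takes values in $\Ker r_{\CT}$. Finally, $\Psi\Phi(\theta g)=\theta g$ says that $\theta(g-\lambda\theta g)=\indx_{\CT}(\theta g)$.
\end{proof}

\begin{rem}\label{rem:Jorgensen}
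By definition, each $(d+2)$-angle \eqref{eqn:angle} satisfies
\[
\sum_{i=0}^{d+1}(-1)^{i}\indx_{\CT}(A_{i})=\theta_{\CT}\bigl([\Img\CS(-,\gamma)|_{\CT}]\bigr),
\]
and this determines $\theta_{\CT}$. Thus $\theta_{\CT}$ is the map of \cite[Thm.\ C]{Jor} whenever the latter is defined. That result and \cite[Thm.\ 3.10]{JS1}, which Corollary~\ref{cor:sigma}(i) extends, both assume an ambient triangulated category. For $d=1$, Corollary~\ref{cor:sigma}(i) also follows from the resolution theorem of \cite{OS}. The section $\sigma$ is the ingredient that lets us leave the subcategories of $\CT$.
\end{rem}

\section{The group \texorpdfstring{$\Krel{\CX}$}{K0(S,EX,sX)} as a pushout}
\label{sec:pushout}

We keep Setup~\ref{setup:resolves}, and let $\CX$ be any additive subcategory of $\CS$. A $\CT$-module cannot be restricted to $\CX$ in general, but on Grothendieck groups there is the following substitute.

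\begin{defn}
Put $\kappa_{\CX}=r_{\CX}\sigma\colon K_{0}(\rmod\CT)\to D_{\CX}$, and
\[
\widetilde{N}_{\CX}=\bigl\{(\theta_{\CT}v,-\kappa_{\CX}v)\bigm|v\in K_{0}(\rmod\CT)\bigr\}\subseteq\Ksp(\CT)\oplus D_{\CX}.
\]
\end{defn}

By Example~\ref{ex:resolves}(i) and Lemma~\ref{lem:DX}, the next theorem contains Theorem~\ref{thmx:A}.

\begin{thm}\label{thm:pushout}
The square
\[
\begin{tikzcd}
K_{0}(\rmod\CT)\arrow{r}{\theta_{\CT}}\arrow{d}[swap]{\kappa_{\CX}}&\Ksp(\CT)\arrow{d}{Q_{\CX}}\\
D_{\CX}\arrow{r}{\overline{\theta}_{\CX}}&\Krel{\CX}
\end{tikzcd}
\]
is a pushout. Explicitly, $[S]\mapsto(\indx_{\CT}(S),r_{\CX}\lambda(S))$ induces an isomorphism
\[
\Krel{\CX}\xrightarrow{\;\cong\;}\bigl(\Ksp(\CT)\oplus D_{\CX}\bigr)/\widetilde{N}_{\CX}.
\]
\end{thm}

\begin{proof}
Let $\Pi$ be the quotient on the right. The square commutes, since
$\overline{\theta}_{\CX}\kappa_{\CX}=Q_{\CX}\theta\sigma=Q_{\CX}\theta_{\CT}$.
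So there is a homomorphism $\alpha\colon\Pi\to\Krel{\CX}$ with $\alpha(t,u)=Q_{\CX}t+\overline{\theta}_{\CX}u$.

Let $\beta\colon\Ksp(\CS)\to\Pi$ be induced by $(\indx_{\CT},r_{\CX}\lambda)$. For $g\in D$ and $v=r_{\CT}g$, Corollary~\ref{cor:sigma}(ii) gives
\begin{equation}\label{eqn:beta}
\beta(\theta g)=(\theta_{\CT}v,\;r_{\CX}g-\kappa_{\CX}v)=(0,r_{\CX}g)\qquad\text{in }\Pi.
\end{equation}
By \eqref{eqn:IX}, it follows that $\beta$ factors through a homomorphism $\overline{\beta}\colon\Krel{\CX}\to\Pi$.

We have $\beta(t)=(t,0)$ for $t\in\Ksp(\CT)$. Combined with \eqref{eqn:beta} and the surjectivity of $r_{\CX}$, this shows $\overline{\beta}\alpha=1$. Conversely, $\alpha\beta=Q_{\CX}\Psi\Phi=Q_{\CX}$ by Theorem~\ref{thm:splitting}, so $\alpha\overline{\beta}=1$.
\end{proof}

When $\CT$ is Krull-Schmidt, its simple modules are $\overline{S}_{T}=\CT(-,T)/\rad_{\CT}(-,T)$ for $T\in\ind\CT$. If in addition each $\CT(-,T)$ has finite length, then $\rmod\CT$ is the category of $\CT$-modules of finite length. This condition is equivalent to (H4).

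\begin{cor}\label{cor:inside}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\CX\subseteq\CT$, then the index induces an isomorphism
\[
\Krel{\CX}\cong\Ksp(\CT)\big/\bigl\lan\,\theta_{\CT}([M])\bigm|M\in\rmod\CT,\ M|_{\CX}=0\,\bigr\ran.
\]
If $\CT$ is Krull-Schmidt and satisfies \textup{(H4)}, it suffices to take $M=\overline{S}_{T}$ for $T\in\ind\CT\setminus\ind\CX$.
\item If $\CT\subseteq\CX$, then $\Krel{\CX}\cong\Ksp(\CT)\oplus\Ker(D_{\CX}\to D_{\CT})$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The map $\lambda$ takes values in $\Ker r_{\CT}\subseteq\Ker r_{\CX}$, so $\kappa_{\CX}r_{\CT}=r_{\CX}$. Hence $\kappa_{\CX}$ is surjective, with kernel $r_{\CT}(\Ker r_{\CX})$. By Lemma~\ref{lem:DX}, this kernel is generated by the classes of the finitely presented $\CT$-modules that vanish on $\CX$. A pushout along the surjection $\kappa_{\CX}$ is the quotient by the image of its kernel, which proves the first claim. For the second, pass to composition factors.

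(ii) By Theorem~\ref{thm:splitting} and \eqref{eqn:IX}, the group is $\Ksp(\CT)\oplus(\Ker r_{\CT}/\Ker r_{\CX})$.
\end{proof}

\begin{rem}\label{rem:JS}
Assume (H1)--(H4). By Remark~\ref{rem:Jorgensen} and \cite[Prop.\ 4.16]{JS1}, the element $\theta_{\CT}([\overline{S}_{T}])$ is the generator of $N_{\CX}$ attached to $T\in\ind\CT\setminus\ind\CX$. So Corollary~\ref{cor:inside}(i) reduces to \eqref{eqn:JS}. For $d=1$, this generator is the difference between the middle terms of the two exchange triangles of $T$.
\end{rem}

Without (H4), modules of infinite length are needed in Corollary~\ref{cor:inside}(i).

\begin{example}
Let $\CS$ be the cluster category of type $A_{\infty}$ from \cite{HJ1}. Its indecomposable objects are the arcs $\{a,b\}\subseteq\BZ$ with $|a-b|\geq2$. The arcs $\{0,a\}$ form a cluster tilting subcategory $\CT$, and each of them has a mutation. The exchange relations are $[\{0,a+1\}]-[\{0,a-1\}]$ for $|a|\geq2$, where $\{0,\pm1\}$ is read as zero. Hence $\Ksp(\CT)/N_{0}\cong\BZ^{2}$. However, each object of $\CS$ is a finite extension of shifts of one spherical object, so $K_{0}(\CS)$ is cyclic. Thus \eqref{eqn:JS} fails for $\CX=0$.
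\end{example}

\section{Extended exchange matrices and a closed formula}
\label{sec:formula}

\begin{setup}\label{setup:Hom-finite}
In this section $k$ is an algebraically closed field, $\CS$ is $k$-linear, Hom-finite and Krull-Schmidt, and $\sus^{d}$ is $k$-linear. Setup~\ref{setup:resolves} is no longer assumed.
\end{setup}

There is a bilinear pairing
\[
\lan-,-\ran\colon\Ksp(\CS)\times D\longrightarrow\BZ,\qquad\lan[S],[M]\ran=\dim_{k}M(S).
\]
Let $X$ be an object, and let $X_{1},\ldots,X_{m}$ be its indecomposable summands up to isomorphism. The subcategory $\add X$ is contravariantly finite, and $K_{0}(\rmod(\add X))\cong\BZ^{m}$ by dimension vectors, as $k$ is algebraically closed. By Lemma~\ref{lem:DX}, we may therefore write $r_{X}$ as the surjection
\[
r_{X}\colon D\longrightarrow\BZ^{m},\qquad g\longmapsto\bigl(\lan[X_{i}],g\ran\bigr)_{i=1}^{m}.
\]
Since $r_{X}$ is surjective, \eqref{eqn:IX} gives
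\begin{equation}\label{eqn:coker}
\Krel{X}\cong\Cok\Bigl(\begin{psmallmatrix}\theta\\ r_{X}\end{psmallmatrix}\colon D\longrightarrow\Ksp(\CS)\oplus\BZ^{m}\Bigr).
\end{equation}

\subsection{A reciprocity law}

The following lemma compares the contravariant defect of one $(d+2)$-angle with the covariant defect of another. Its proof is the usual balancing of Tor, together with a comparison of two boundary terms.

\begin{lem}\label{lem:reciprocity}
Let $C^{0}\to C^{1}\to\cdots\to C^{d+1}\xrightarrow{\delta}\sus^{d}C^{0}$ be a $(d+2)$-angle, and define $\nu\colon\Ksp(\CS)\to\BZ$ by $\nu([S])=\rank\CS(\sus^{-d}\delta,S)$. Then
\[
\Bigl\lan\,\sum_{j=0}^{d+1}(-1)^{j}[C^{j}],\;g\Bigr\ran=\nu(\theta g)\qquad\text{for all }g\in D.
\]
Consequently, for each $l\in\CI_{0}$ there is a homomorphism $\nu_{l}\colon\Ksp(\CS)\to\BZ$ with $\lan l,-\ran=\nu_{l}\theta$.
\end{lem}

\begin{proof}
We may assume $g=[M]$, where $M$ is the defect of a $(d+2)$-angle \eqref{eqn:angle}. Put
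\[
M'=\Cok\bigl(\CS(C^{1},-)\to\CS(C^{0},-)\bigr)\cong\Img\CS(\sus^{-d}\delta,-).
\]
The assertion becomes
\begin{equation}\label{eqn:reciprocity}
\sum_{j=0}^{d+1}(-1)^{j}\dim_{k}M(C^{j})=\sum_{i=0}^{d+1}(-1)^{i}\dim_{k}M'(A_{i}).
\end{equation}

Continue both $(d+2)$-angles periodically, so that $A_{i+d+2}=\sus^{-d}A_{i}$ and $C^{j+d+2}=\sus^{d}C^{j}$. Consider the first quadrant double complex $\CS(C^{j},A_{i})$ for $i,j\geq0$. For fixed $j$, its only homology is $M(C^{j})$, at $i=0$. For fixed $i$, its only homology is $M'(A_{i})$, at $j=0$. Hence the complexes $M(C^{\bullet})$ and $M'(A_{\bullet})$ have isomorphic homology in every degree.

A complex $V_{\bullet}$ of finite-dimensional vector spaces in non-negative degrees satisfies
\[
\sum_{i=0}^{d+1}(-1)^{i}\dim_{k}V_{i}=\sum_{i=0}^{d+1}(-1)^{i}\dim_{k}H_{i}(V_{\bullet})+(-1)^{d+1}\rank(V_{d+2}\to V_{d+1}).
\]
So it remains to compare the images of $M'(A_{d+2})\to M'(A_{d+1})$ and $M(C^{d+2})\to M(C^{d+1})$. These are, respectively,
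\[
(\sus^{-d}\gamma)\circ\CS(C^{0},\sus^{-d}A_{0})\circ(\sus^{-d}\delta)
\qquad\text{and}\qquad
\gamma\circ\CS(\sus^{d}C^{0},A_{0})\circ\delta.
\]
The functor $\sus^{d}$ maps the first isomorphically onto the second, which proves \eqref{eqn:reciprocity}. The last statement follows because the sums $\sum_{j}(-1)^{j}[C^{j}]$ generate $\CI_{0}$.
\end{proof}

A first consequence, with no further hypothesis on $\CS$, is that $\Krel{X}$ depends only on the subgroup $\lan X\ran\subseteq K_{0}(\CS)$, up to free summands.

\begin{prop}
If $\lan X\ran=\lan X'\ran$, then
\[
\Krel{X}\oplus\BZ^{|X'|}\cong\Krel{X'}\oplus\BZ^{|X|}.
\]
\end{prop}

\begin{proof}
By comparing both groups with that of $X\oplus X'$, it is enough to show the following: if $Z\notin\add X$ is indecomposable and its class lies in $\lan X\ran$, then $\Krel{X\oplus Z}\cong\Krel{X}\oplus\BZ$.

Choose integers $a_{i}$ with $l=[Z]-\sum_{i}a_{i}[X_{i}]\in\CI_{0}$, and let $\nu_{l}$ be as in Lemma~\ref{lem:reciprocity}. The automorphism
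\[
(t,u,z)\longmapsto\Bigl(t,\;u,\;z-\nu_{l}(t)-\sum_{i}a_{i}u_{i}\Bigr)
\]
of $\Ksp(\CS)\oplus\BZ^{m}\oplus\BZ$ sends $(\theta g,r_{X}g,r_{Z}g)$ to $(\theta g,r_{X}g,0)$. Now use \eqref{eqn:coker}.
\end{proof}

\subsection{The matrices of \texorpdfstring{$\theta_{\CT}$ and $\kappa_{X}$}{theta and kappa}}

In this subsection $\CT$ is an Oppermann-Thomas cluster tilting subcategory that satisfies (H4). The latter is automatic if $\ind\CT$ is finite. The classes $[\overline{S}_{T}]$ form a basis of $K_{0}(\rmod\CT)$, and we define $B=(b_{UT})_{U,T\in\ind\CT}$ by
\[
\theta_{\CT}([\overline{S}_{T}])=\sum_{U\in\ind\CT}b_{UT}[U].
\]
By Remark~\ref{rem:Jorgensen}, the column of $T$ is the alternating sum of the indices in any $(d+2)$-angle \eqref{eqn:angle} for which $\partial_{1}$ is a right almost split morphism in $\CT$ ending at $T$.

Let $S\in\CS$. Rotating a resolution of length $1$ of $\sus^{d}S$ gives a $(d+2)$-angle
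\begin{equation}\label{eqn:coresolution}
S\longrightarrow T^{0}\longrightarrow\cdots\longrightarrow T^{d}\xrightarrow{\;\delta\;}\sus^{d}S
\end{equation}
with all $T^{j}$ in $\CT$. The \emph{coindex} of $S$ is
\[
\coindx_{\CT}(S)=\sum_{j=0}^{d}(-1)^{j}[T^{j}]=(-1)^{d}\indx_{\CT}(\sus^{d}S).
\]
Let $\Gamma_{X}$ be the matrix whose $(i,T)$-entry is the coefficient of $[T]$ in $\coindx_{\CT}(X_{i})$.

\begin{lem}\label{lem:coindex}
For $S\in\CS$ and $T\in\ind\CT$, the integer $\lan[S],\sigma[\overline{S}_{T}]\ran$ is the coefficient of $[T]$ in $\coindx_{\CT}(S)$.
\end{lem}

\begin{proof}
For $S\in\CT$ this follows from $r_{\CT}\sigma=1$. In general, apply Lemma~\ref{lem:reciprocity} to \eqref{eqn:coresolution}. The resulting homomorphism $\nu$ vanishes on $\Ksp(\CT)$, because $\CS(\sus^{-d}T^{d},\CT)=0$. Since $\theta\sigma=\theta_{\CT}$ takes values in $\Ksp(\CT)$, we get
$\lan[S]-\coindx_{\CT}(S),\sigma[\overline{S}_{T}]\ran=0$.
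\end{proof}

\begin{thm}\label{thm:matrix}
For each object $X$, the group $\Krel{X}$ is isomorphic to the cokernel of
\[
\begin{pmatrix}B\\ \Gamma_{X}\end{pmatrix}\colon\BZ^{(\ind\CT)}\longrightarrow\BZ^{(\ind\CT)}\oplus\BZ^{|X|}.
\]
If $\CS$ is $2d$-Calabi-Yau, that is, if $\CS(S,S')$ is naturally dual to $\CS(S',\sus^{2d}S)$, then $B$ is skew-symmetric.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:coindex}, the matrix of $\kappa_{X}=r_{X}\sigma$ is $\Gamma_{X}$. The first claim now follows from Theorem~\ref{thm:pushout}, since the sign of the lower block does not affect the cokernel.

Suppose $\CS$ is $2d$-Calabi-Yau, and let $h$ be the class of the defect of a $(d+2)$-angle \eqref{eqn:angle}. Rotating $d+2$ times gives a $(d+2)$-angle with terms $C^{j}=\sus^{-d}A_{d+1-j}$ and last morphism $\delta=\pm\sus^{-d}\gamma$. For this $(d+2)$-angle,
\[
\nu([S])=\rank\CS(\sus^{-2d}\gamma,S)=\rank\CS(S,\gamma)=\lan[S],h\ran.
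\]
Lemma~\ref{lem:reciprocity} therefore reads
\[
\lan\theta g,h\ran=(-1)^{d+1}\lan\sus^{-d}\theta h,g\ran,
\]
and by linearity this holds for all $g,h\in D$. Take $g=\sigma[\overline{S}_{T}]$ and $h=\sigma[\overline{S}_{U}]$. By Lemma~\ref{lem:coindex}, the left-hand side is $b_{UT}$. As $\coindx_{\CT}(\sus^{-d}V)=(-1)^{d}[V]$ for $V\in\CT$, the same lemma shows that the right-hand side is $-b_{TU}$.
\end{proof}

\subsection{The closed formula}

We return to the generality of Setup~\ref{setup:Hom-finite}. The idea of the next proof is to construct a matrix like that of Theorem~\ref{thm:matrix} without a cluster tilting subcategory, and to recognise the cokernel of its transpose.

\begin{thm}\label{thm:formula}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some object $Y$, the group $\Krel{Y}$ can be generated by $|Y|$ elements.
\item The group $K_{0}(\CS)$ is finitely generated, and for every object $X$ there is an isomorphism
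\begin{equation}\label{eqn:formula}
\Krel{X}\cong\BZ^{|X|}\oplus K_{0}(\CS)/\lan X\ran.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
If (ii) holds, choose $Y$ with $\lan Y\ran=K_{0}(\CS)$. Then $\Krel{Y}\cong\BZ^{|Y|}$, which gives (i).

Assume (i), and let $Y_{1},\ldots,Y_{n}$ be the indecomposable summands of $Y$ up to isomorphism. The group $K_{0}(\CS)$ is a quotient of $\Krel{Y}$, so it is finitely generated. We prove \eqref{eqn:formula} in three steps.

\emph{Step 1: two presentations of $K_{0}(\CS)$.}
By (i) and \eqref{eqn:IX}, there is a homomorphism $w\colon\BZ^{n}\to\Ksp(\CS)$ with
\begin{equation}\label{eqn:w}
\Ksp(\CS)=\Img w+\theta(\Ker r_{Y}).
\end{equation}
Lift each standard basis vector of $\BZ^{n}$ along $r_{Y}$. By \eqref{eqn:w}, we can alter each lift by an element of $\Ker r_{Y}$ so that its image under $\theta$ lies in $\Img w$. This yields a homomorphism $s\colon\BZ^{n}\to D$ and an $n\times n$ integer matrix $E$ such that
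\[
r_{Y}s=1\qquad\text{and}\qquad\theta s=wE.
\]
Define $c\colon\Ksp(\CS)\to\BZ^{n}$ by requiring $c(l)^{\tr}v=\lan l,sv\ran$ for all $v\in\BZ^{n}$. Then $c([Y_{i}])$ is the $i$th standard basis vector, so $c$ is surjective. For $l\in\CI_{0}$, Lemma~\ref{lem:reciprocity} gives $c(l)^{\tr}v=\nu_{l}wEv$, and hence $c(l)\in\Img E^{\tr}$. Since $\CI_{0}=\Img\theta$, the maps $w$ and $c$ induce surjections
\[
\Cok E\xrightarrow{\;\overline{w}\;}K_{0}(\CS)\xrightarrow{\;\overline{c}\;}\Cok E^{\tr}.
\]
The outer groups are isomorphic, because the square matrices $E$ and $E^{\tr}$ have the same Smith normal form. A surjective endomorphism of a finitely generated abelian group is bijective. Hence $\overline{w}$ and $\overline{c}$ are both isomorphisms.

\emph{Step 2: a presentation of $\Krel{X}$.}
Put $m=|X|$ and $\Gamma=r_{X}s$. This is the $m\times n$ matrix with rows $c([X_{i}])^{\tr}$. The map $w\oplus1$ induces a homomorphism
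\[
\Cok\begin{pmatrix}E\\ \Gamma\end{pmatrix}\longrightarrow\Cok\begin{pmatrix}\theta\\ r_{X}\end{pmatrix},
\]
whose target is $\Krel{X}$ by \eqref{eqn:coker}. It is surjective by \eqref{eqn:w}, since $(\theta g,0)$ and $(0,-r_{X}g)$ have the same class.

To prove that it is injective, suppose $(wu,a)=(\theta g,r_{X}g)$ with $u\in\BZ^{n}$, $a\in\BZ^{m}$ and $g\in D$. As $\overline{w}$ is injective, we have $u=Ev$ for some $v\in\BZ^{n}$. The element $h=g-sv$ satisfies $\theta h=0$. By Lemma~\ref{lem:reciprocity}, the functional $\lan-,h\ran$ vanishes on $\CI_{0}$, so it factors through $K_{0}(\CS)$. As $\overline{c}$ is an isomorphism, there is $v'\in\BZ^{n}$ with $Ev'=0$ and $\lan l,h\ran=c(l)^{\tr}v'$ for all $l$. In particular, $r_{X}h=\Gamma v'$. It follows that
\[
(u,a)=\bigl(E(v+v'),\,\Gamma(v+v')\bigr),
\]
which proves injectivity.

\emph{Step 3: transposition.}
The transpose of the matrix in Step 2 is $\begin{pmatrix}E^{\tr}&\Gamma^{\tr}\end{pmatrix}$. Its cokernel is the quotient of $\Cok E^{\tr}$ by the classes of the vectors $c([X_{i}])$, and $\overline{c}$ identifies this with $K_{0}(\CS)/\lan X\ran$. By the Smith normal form, the cokernel of an $(n+m)\times n$ integer matrix is the direct sum of $\BZ^{m}$ and the cokernel of its transpose. This proves \eqref{eqn:formula}.
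\end{proof}

Unlike the isomorphism of Theorem~\ref{thm:pushout}, the isomorphism \eqref{eqn:formula} depends on choices. The next corollary completes the proof of Theorem~\ref{thmx:C}.

\begin{cor}\label{cor:formula}
Formula \eqref{eqn:formula} holds for all objects $X$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\CS$ has an Oppermann-Thomas cluster tilting object.
\item $\CS$ is triangulated and has an $n$-cluster tilting object for some $n\geq2$.
\item $\CS$ is the stable module category of a finite-dimensional self-injective algebra.
\item $\ind\CS$ is finite.
\item $K_{0}(\CS)=0$.
\end{enumerate}
In each case, $\Krel{X}\cong\BZ^{|X|}$ if and only if the summands of $X$ generate $K_{0}(\CS)$.
\end{cor}

\begin{proof}
In (i)--(iv), Example~\ref{ex:resolves} provides an object $Y$ such that $\add Y$ resolves $\CS$. Then $\Krel{Y}\cong\BZ^{|Y|}$ by Corollary~\ref{cor:sigma}(i). In (v), take $Y=0$. The last statement follows from \eqref{eqn:formula}, since $K_{0}(\CS)$ is finitely generated.
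\end{proof}

\subsection{Examples}

\begin{example}
Let $\CS$ be the cluster category of type $A_{n}$, whose indecomposable objects are the diagonals of an $(n+3)$-gon. Let $T_{1},\ldots,T_{n}$ be the diagonals at one vertex, in order. By Corollary~\ref{cor:inside}(i), the group $K_{0}(\CS)$ is generated by their classes, subject to $[T_{i-1}]=[T_{i+1}]$ with $T_{0}=T_{n+1}=0$. So $K_{0}(\CS)=0$ if $n$ is even. If $n$ is odd, then $K_{0}(\CS)\cong\BZ$, and $[T_{i}]$ is zero for even $i$ and a generator for odd $i$.

Now let $X$ be the sum of $m$ distinct diagonals, which may cross. If $n$ is odd and each of these diagonals cuts the polygon into two polygons with an even number of vertices, then $\Krel{X}\cong\BZ^{m+1}$. In all other cases, $\Krel{X}\cong\BZ^{m}$.
\end{example}

The remaining examples mark the limits of \eqref{eqn:formula}. First, a cluster tilting subcategory cannot replace the cluster tilting object in Corollary~\ref{cor:formula}(i).

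\begin{example}\label{ex:derived}
Let $\CS$ be the bounded derived category of finite-dimensional vector spaces. The objects $\sus^{2i}k$ form a cluster tilting subcategory that satisfies (H4). For $X=k$, the relations of $\Krel{X}$ are $[\sus^{i}k]+[\sus^{i-1}k]$ for $i\neq0$. Thus $\Krel{X}\cong\BZ^{2}$, whereas the right-hand side of \eqref{eqn:formula} is $\BZ$.
\end{example}

Second, the hypothesis on the field cannot be omitted.

\begin{example}
Let $\CS$ be the cluster category of a hereditary $\mathbb{R}$-algebra of type $B_{2}$, and let $\CT=\add(T_{1}\oplus T_{2})$ be given by the projective modules. With suitable numbering, the exchange triangles give $\theta_{\CT}([\overline{S}_{T_{1}}])=\pm2[T_{2}]$ and $\theta_{\CT}([\overline{S}_{T_{2}}])=\pm[T_{1}]$. For $X=T_{2}$, Corollary~\ref{cor:inside}(i) shows that $\Krel{X}\cong\BZ\oplus\BZ/2\BZ$, while $K_{0}(\CS)/\lan X\ran=0$.
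\end{example}

Third, if $\ind\CX$ is infinite, then the quotient of $K_{0}(\CS)$ by the classes of $\CX$ need not be a direct summand of $\Krel{\CX}$.

\begin{example}\label{ex:Kronecker}
Let $\CS$ be the cluster category of the Kronecker quiver, and let $\CX$ consist of the regular modules. The other indecomposable objects are $P_{i}$ for $i\in\BZ$, where $P_{0}$ and $P_{1}$ are the projective modules and $\sus P_{i}=P_{i-2}$. They lie in Auslander-Reiten triangles $P_{i-1}\to P_{i}^{2}\to P_{i+1}\to\sus P_{i-1}$. Each homomorphism from a preprojective module to a preinjective module factors through a regular module \cite{Rin}. After applying a power of $\sus$, this shows that each morphism $P_{i}\to P_{j}$ factors through $\CX$ when $i-j$ is large.

Let $\gamma\colon A\to A'$ satisfy $\CS(\CX,\gamma)=0$, and put $M=\Img\CS(-,\gamma)$. For $i\gg0$, all morphisms $P_{i}\to A$ factor through $\CX$, so $M(P_{i})=0$. By the $2$-Calabi-Yau property, we have $\CS(\gamma,\CX)=0$, and $M(P_{i})$ is dual to $\Img\CS(\gamma,P_{i-4})$. For $i\ll0$, all morphisms $A'\to P_{i-4}$ factor through $\CX$, so again $M(P_{i})=0$. Thus $M$ has finite length, and its composition factors are defects of the Auslander-Reiten triangles above. By \eqref{eqn:IX}, the group $\CI_{\CX}$ is generated by the elements $[P_{i-1}]-2[P_{i}]+[P_{i+1}]$. Hence $\Krel{\CX}$ is free.

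On the other hand, Corollary~\ref{cor:inside}(i) gives $K_{0}(\CS)\cong(\BZ/2\BZ)^{2}$, with generators $[P_{0}]$ and $[P_{1}]$. The indices of the regular modules are the non-negative multiples of $[P_{1}]-[P_{0}]$. So the quotient of $K_{0}(\CS)$ by the classes of $\CX$ is $\BZ/2\BZ$.
\end{example}

\begin{rem}
The subcategory in Example~\ref{ex:Kronecker} is not contravariantly finite. Suppose $\CS$ has an Oppermann-Thomas cluster tilting object, and $\CX$ is contravariantly finite with $\ind\CX$ infinite. Then Theorem~\ref{thm:pushout} computes $\Krel{\CX}$, but we do not know whether \eqref{eqn:formula} holds with $K_{0}(\rmod\CX)$ in place of $\BZ^{|X|}$.
\end{rem}

\end{document}
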